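\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\zo}{\{0,1\}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\pk}{\mathit{pk}}
\newcommand{\sk}{\mathit{sk}}
\newcommand{\Samp}{\mathsf{Samp}}
\newcommand{\Ver}{\mathsf{Ver}}

\title{Correlation Robustness Has No Black-Box Construction\\ from One-Way Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $H$ on $m$-bit strings is correlation robust if $H(s\oplus t_1),\ldots,H(s\oplus t_N)$ look random for a secret $s$ and public random shifts $t_j$. This property underlies efficient oblivious transfer extension, and it is one of the weakest forms of related-key security. We prove that it has no fully black-box construction from one-way functions, or even from trapdoor permutations and collision-resistant hashing together. This holds already for $N=m+1$, whereas $N=m-\omega(\log m)$ is achievable with no assumption. We also rule out such constructions of pseudorandom functions, block ciphers and symmetric encryption that are secure against group-induced related-key attacks.

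The attack samples a candidate secret with probability exponential in the number of observations that the candidate explains using disjoint oracle queries. One entry of the oracle has little influence on this distribution, so the sampler is of no help in inverting the oracle or finding collisions in it.
\end{abstract}

\section{Introduction}

\noindent\textbf{Related Keys.}
Many protocols use a primitive under keys that are individually random but have known differences. The oblivious transfer (OT) extension of Ishai, Kilian, Nissim and Petrank~\cite{IKNP03} hashes the strings $s\oplus t_1,\ldots,s\oplus t_N$, where the receiver knows the $t_j$ but not $s$. They call a hash function \emph{correlation robust} if the results are pseudorandom. Free-XOR garbling~\cite{KS08} relies on a stronger variant of this property~\cite{CKKZ12}. For block ciphers and encryption, the corresponding requirement is security against \emph{related-key attacks}~\cite{BK03,Luc04,AHI11}.

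\medskip
\noindent\textbf{Black-Box Constructions.}
With independent keys, pseudorandom generators, pseudorandom functions and symmetric encryption can all be built from any one-way function~\cite{HILL99,GGM86}. These constructions use the function only as an oracle, and their security proofs use the adversary only as an oracle. Impagliazzo and Rudich~\cite{IR89} initiated the study of what such constructions cannot achieve.

\medskip
\noindent\textbf{Black-Box Constructions for Related Keys.}
The known schemes that tolerate polynomially many shifts of a key rest on idealized models or on algebraic assumptions. Goldenberg and Liskov~\cite{GL10} asked whether related-key secure block ciphers can be built from traditional primitives, and showed that the usual route through hard-core bits fails. This left all other constructions open. We answer the question negatively for every fully black-box construction, even when the shifts are random and the adversary only observes them.

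\subsection{Problem Formulation}

Let $\kappa$ be the security parameter. Every scheme may have public parameters of any polynomial length, generated independently of the secret key. All algorithms receive them, and we omit them from the notation.

\smallskip
\noindent\textbf{Correlation Robustness.}
An efficient function $H:\zo^m\to\zo$ is \emph{$N$-correlation robust} if, for independent uniform $s,t_1,\ldots,t_N\in\zo^m$, the string
\begin{equation}\label{eq:cr}
\bigl(t_1,\ldots,t_N,\ H(s\oplus t_1),\ldots,H(s\oplus t_N)\bigr)
\end{equation}
is computationally indistinguishable from uniform. The definition in~\cite{IKNP03} requires this for every polynomial $N$. A function with longer outputs can be truncated to one bit.

\smallskip
\noindent\textbf{Related-Key Attacks.}
The key $s$ is uniform in a group $(\cK,+)$ with $\cK\subseteq\zo^m$. Group elements can be recognized, sampled and added efficiently, without oracle calls. In a \emph{group-induced} related-key attack, the adversary sees the scheme operate under keys $s+t$ for polynomially many $t\in\cK$ of its choice~\cite{Luc04,BC10,AHI11}. Our attacks use only uniform $t$.

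To treat all schemes at once, we define a \emph{keyed test} to be a pair of efficient algorithms. The randomized algorithm $\Samp(u)$ produces an observation $c$ under the key $u$, and the deterministic algorithm $\Ver(u,c)$ accepts or rejects it. A \emph{related-key sample} is a pair $(t,c)$ with $t$ uniform and $c\gets\Samp(s+t)$. The \emph{accuracy} of a candidate key $s'$ is
\[
\acc_s(s'):=\Pr_{(t,c)}\bigl[\Ver(s'+t,c)=1\bigr].
\]
For encryption, $c$ is a random bit together with its encryption, and $\Ver$ decrypts and compares.

\smallskip
\noindent\textbf{Fully Black-Box Constructions.}
A fully black-box construction from a collection of primitives~\cite{RTV04} consists of a scheme and a reduction, both given by probabilistic polynomial-time oracle machines. For every implementation $O$ of the primitives, the scheme with oracle $O$ must be correct. Moreover, given oracle access to $O$ and to any adversary that breaks this scheme, the reduction must break one of the primitives with non-negligible probability. Neither $O$ nor the adversary needs to be efficient.

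\subsection{Prior Work}

\textbf{Constructions.}
A random oracle is correlation robust~\cite{IKNP03}. Bellare and Cash~\cite{BC10} built pseudorandom functions and permutations secure against group-induced attacks from the decisional Diffie--Hellman (DDH) assumption. Applebaum, Harnik and Ishai~\cite{AHI11} built related-key secure encryption from DDH and from the hardness of noisy linear equations. Under general assumptions, positive results are known for relaxed attack models, such as attacks that change only a part of the key~\cite{BK03,Luc04,AW14}. Beaver~\cite{Bea96} extends OT from any one-way function, but uses the code of the function.

\smallskip
\noindent\textbf{Barriers.}
The closest work to ours is~\cite{GL10}. It shows that one related-secret pseudorandom bit is necessary and sufficient for related-key secure block ciphers, and that hard-core bits with the typical kind of proof do not supply such a bit. Wichs~\cite{Wic13} rules out black-box proofs from game-based assumptions for several notions that quantify over all correlated sources. The source in~\eqref{eq:cr} is fixed and efficiently samplable, so correlation robustness is itself a game, and that barrier does not apply. Vahlis~\cite{Vah10} separates trapdoor permutations from \emph{trapdoor} functions that remain one-way on correlated inputs. D\"ottling and Mour~\cite{DM24} prove lower bounds for correlation \emph{intractability}, a different property that involves no secret key.

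\subsection{Our Results and Techniques}

We address the following question.

\begin{center}
\emph{How many shifts of one key can a black-box construction from general assumptions withstand?}
\end{center}

\noindent Our main result is that it cannot withstand more shifts than the key has bits.

\begin{theorem}\label{thm:cr}
For every polynomially bounded $m=m(\kappa)$, there is no fully black-box construction of an $(m+1)$-correlation robust function on $\zo^m$ from one-way permutations, trapdoor permutations and collision-resistant hash functions, even when all three are used together.
\end{theorem}

\noindent With polynomially many samples, the result extends to randomized schemes and arbitrary groups.

\begin{theorem}\label{thm:rka}
The same primitives admit no fully black-box construction of a pseudorandom function, a block cipher or a symmetric encryption scheme that is secure against group-induced related-key attacks.
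\end{theorem}

\noindent Table~\ref{tab:results} compares these theorems with earlier results.

\smallskip
\noindent\textbf{Remark.}
(1) The threshold $m+1$ is nearly exact. For the inner product function, \eqref{eq:cr} is within statistical distance $2^{(N-m)/2}$ of uniform (Appendix~\ref{app:ip}).
(2) Fully black-box constructions compose, so both theorems also apply to constructions from one-way functions, ordinary pseudorandom functions, signatures and public-key encryption.
(3) The construction and the reduction may be adaptive, and may call the primitives on inputs of any length. For constructions from one-way functions or permutations, the reduction may also be non-uniform.

\begin{table}[htb]
\caption{Security under $N$ shifts of an $m$-bit key.}\label{tab:results}
\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
Starting point & Result & Reference\\ \hline
No assumption & Correlation robustness, $N=m-\omega(\log\kappa)$ & Appendix~\ref{app:ip}\\ \hline
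Random oracle & Correlation robustness, any polynomial $N$ & \cite{IKNP03}\\ \hline
Algebraic assumptions & Related-key security, any polynomial $N$ & \cite{BC10,AHI11}\\ \hline
Hard-core bits with typical proofs & Not related-secret pseudorandom & \cite{GL10}\\ \hline
The primitives of Theorem~\ref{thm:cr} & No black-box correlation robustness, $N=m+1$ & Theorem~\ref{thm:cr}\\ \hline
\end{tabular}
\end{center}
\end{table}

Because a random oracle is correlation robust, an attack that makes only polynomially many queries to the primitives cannot prove these theorems. As in~\cite{Sim98,HR04}, we add a second oracle that breaks every construction and leaves the primitives secure. We arrive at it in three steps.

\medskip
\noindent\textbf{Exhaustive Search.}
Each sample gives a test on a candidate $s'$, namely whether $H(s'\oplus t_j)$ equals the observed bit. An oracle that returns a candidate passing the most tests breaks $H$. It also inverts any function $f$, since the tests could compare the bits of $f(s')$ with those of a target.

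\medskip
\noindent\textbf{Counting Disjoint Tests.}
The tests used to invert $f$ all query the same secret point. The tests used to break $H$ behave differently. At the true key, they evaluate $H$ on independent uniform inputs. A point queried by two of them is therefore likely to be one that $H$ queries often, and we can list such points beforehand by sampling, as in~\cite{IR89}. We give a candidate credit only for passed tests that share no query outside this list. The true key keeps its full score, while an unlisted oracle entry can change any score by at most one.

\medskip
\noindent\textbf{Sampling Instead of Maximizing.}
A change of one in the score can still decide which candidate is best. We therefore return $s'$ with probability proportional to $\Lambda^{\mathrm{score}(s')}$, for a polynomially bounded $\Lambda$. Changing a random entry of the oracle multiplies an exponentially small share of the total weight by at most $\Lambda$, so the sample is almost never affected. This allows us to add many preimages of a challenge without being noticed, after which the original preimage cannot be singled out.

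The sampler is the exponential mechanism of McSherry and Talwar~\cite{MT07}, and our general attack is analyzed like the private learner of~\cite{KLNRS08}. Replacing a count by a packing to lower its sensitivity is familiar from node privacy~\cite{KNRS13}. Oracles that are insensitive to a random change, and coupling arguments for them, were used in~\cite{BDV17,BD19} for separations concerning statistical zero knowledge. Our contribution is the score, together with the proofs that this sampler recovers hidden shifts and preserves one-wayness and collision resistance.

\medskip
\noindent\textbf{Two Tools.}
The attacks use the following bounds.

\begin{lemma}[\textbf{Hoeffding's Inequality}~\cite{Hoe63}]\label{lem:hoeff}
The average of $N$ independent random variables in $[0,1]$ differs from its expectation by more than $a$ with probability at most $2e^{-2Na^2}$.
\end{lemma}

\begin{lemma}[\textbf{Shared Points}]\label{lem:shared}
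Let $Q_1,\ldots,Q_N,Q'_1,\ldots,Q'_K$ be i.i.d.\ random sets of at most $q$ strings, and let $L=\bigcup_k Q'_k$. The probability that some string outside $L$ lies in two of the sets $Q_j$ is at most $N^2q/(2K)$.
\end{lemma}
\begin{proof}
Let $p_x=\Pr[x\in Q_1]$. The probability is at most $\binom N2\sum_x p_x^2(1-p_x)^K$. Now use $p(1-p)^K\le 1/K$ and $\sum_x p_x\le q$.
\end{proof}

\noindent\textbf{Outline.}
Section~\ref{sec:sampler} defines the two oracles and shows that the primitives remain secure, using three lemmas proved in Appendix~\ref{app:security}. Section~\ref{sec:cr} proves Theorem~\ref{thm:cr}, and Section~\ref{sec:general} proves Theorem~\ref{thm:rka}.

\section{A Building Block: A Sampler That Preserves Hardness}\label{sec:sampler}

We construct a random oracle $O=(h,g,e,d)$ implementing the primitives, and a random function $B$, the sampler, with the following guarantee.

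\begin{theorem}\label{thm:secure}
With probability one over $(O,B)$, every probabilistic machine with oracles $O,B$ that runs in time $2^{n/40}$ succeeds in each of the following tasks with probability at most $2^{-n/40}$, for all large $n$. Here $x,\sk\in\zo^n$ are uniform.
\begin{enumerate}
\item Given $e(0^{2n},x)$, find $x$.
\item Given $g(\sk)$ and $e(g(\sk),x)$, find $x$.
\item Given $1^n$, find two distinct $n$-bit strings with the same value of $h$.
\end{enumerate}
For the first task, the bound also holds for all oracle circuits of size $2^{n/40}$.
\end{theorem}

\noindent\textbf{The Primitives.}
A \emph{point} is a nonempty string. For a point $x$ of length $n$, the oracle $O$ stores a \emph{row} consisting of the values
\[
h(x)\in\zo^{\lceil n/2\rceil},\qquad g(x)\in\zo^{2n},\qquad e(\pk,x)\in\zo^n,\qquad d(x,y)\in\zo^n,
\]
for all $\pk\in\zo^{2n}$ and $y\in\zo^n$. A query asks for one of these values, and we say that it \emph{reads} $x$.

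At each length independently, we choose $h$ and $g$ as uniform functions and each $e(\pk,\cdot)$ as a uniform permutation, and we set $d(x,\cdot)=e(g(x),\cdot)^{-1}$. Then $(g,e,d)$ is a trapdoor permutation family, $e(0^{2n},\cdot)$ is a permutation, and $h$ is a hash function that needs no key. In the proofs we also use oracles with arbitrary rows, which need not satisfy these relations. The definitions below apply to them as well.

\medskip
\noindent\textbf{The Sampler.}
A query to $B$ is a tuple $w=(C_1,\ldots,C_N,L,\Lambda)$. Each $C_j$ is a circuit with $m$ input bits, one output bit and $O$-gates, whose gates are evaluated in a fixed order. The list $L$ is a set of points, and $\Lambda\ge2$ is an integer. The circuits and the list are written out in full and $\Lambda$ is written in unary. Malformed queries receive a fixed answer.

For $s\in\zo^m$, the \emph{score} $\val^O_w(s)$ is the largest size of a set $J\subseteq\{1,\ldots,N\}$ such that
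\begin{itemize}
\item $C_j^O(s)=1$ for all $j\in J$, and
\item no point outside $L$ is read by two of the computations $C_j^O(s)$, $j\in J$.
\end{itemize}
Define
\begin{equation}\label{eq:gibbs}
P^O_w(s):=\frac{\Lambda^{\val^O_w(s)}}{Z^O_w},\qquad Z^O_w:=\sum_{s'\in\zo^m}\Lambda^{\val^O_w(s')}.
\end{equation}
Given $O$, we draw $B(w)$ from $P^O_w$ independently for each $w$. We write $\cB_O$ for the resulting distribution of the function $B$.

Let $Q^O_w(s)$ consist of $L$ and all points read by $C_1^O(s),\ldots,C_N^O(s)$, and let
\[
\mu^O_w(x):=\Pr_{s\sim P^O_w}\bigl[x\in Q^O_w(s)\bigr].
\]
If $|w|$ is the length of the query, then
\begin{equation}\label{eq:mass}
\Lambda\le|w|,\qquad |Q^O_w(s)|\le|w|,\qquad \sum_x\mu^O_w(x)\le|w|.
\end{equation}

\noindent\textbf{Changing One Row.}
The security of the primitives rests on the following property.

\begin{lemma}[\textbf{Sensitivity Bound}]\label{lem:sens}
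Suppose that $O$ and $O'$ differ only in the row of $x$. For all $w$ and $s$:
\begin{enumerate}
\item[(a)] $x\in Q^O_w(s)$ if and only if $x\in Q^{O'}_w(s)$.
\item[(b)] If $x\notin L$, then $P^{O'}_w(s)\ge\Lambda^{-2}P^O_w(s)$.
\item[(c)] If $x\notin Q^O_w(s)$, then $P^{O'}_w(s)\ge \exp(-\Lambda\mu^O_w(x))\,P^O_w(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The computations $C_j^O(s)$ and $C_j^{O'}(s)$ agree until they first read $x$. This gives (a). It also shows that the score of $s$ is the same under both oracles when $x\notin Q^O_w(s)$.

In both (b) and (c) we have $x\notin L$. For any $s'$, take a set $J$ attaining $\val^O_w(s')$. At most one of its computations reads $x$, and the others are unchanged under $O'$. Hence $\val^{O'}_w(s')\ge\val^O_w(s')-1$, and by symmetry the two scores differ by at most one. The numerator and the denominator in~\eqref{eq:gibbs} therefore each change by a factor of at most $\Lambda$, which gives (b). Only candidates with $x\in Q^O_w(s')$ change their score, so $Z^{O'}_w\le(1+\Lambda\mu^O_w(x))Z^O_w$. In (c) the numerator is unchanged, and $1+a\le e^a$ completes the proof.
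\end{proof}

When $O$ is changed to $O'$, we \emph{update} $B$ to a function $B'$ as follows. Independently for each $w$, keep the value $s=B(w)$ with probability $\min\{1,P^{O'}_w(s)/P^O_w(s)\}$, and otherwise redraw it from the distribution proportional to $\max\{0,P^{O'}_w-P^O_w\}$. This is the usual maximal coupling. For fixed $O$ and $O'$, if $B\sim\cB_O$ then $B'\sim\cB_{O'}$.

Call a deterministic oracle algorithm \emph{$T$-bounded} if its queries always have total length at most $T$. Its computation is not otherwise limited.

\begin{lemma}[\textbf{Reprogramming}]\label{lem:reprog}
Fix $O$, $B$, a $T$-bounded algorithm and its input. Let $x$ be a random point that takes each value with probability at most $p$. Let $O'$ differ from $O$ only in the row of $x$, and let $B'$ be the update of $B$. Then the runs with $(O,B)$ and with $(O',B')$ differ with probability at most $2T^2p$.
\end{lemma}
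\begin{proof}
The run with $(O,B)$ is fixed, and the other run differs only if one of its queries gets a new answer. A query to $O$ reads $x$ with probability at most $p$. For a query $w$ to $B$, Lemma~\ref{lem:sens}(c) shows that, given $x$, the answer changes with probability at most
\[
\mathbf 1\{x\in Q^O_w(B(w))\}+\Lambda\mu^O_w(x).
\]
By~\eqref{eq:mass}, the expectation of this quantity is at most $(|w|+|w|^2)p\le2|w|^2p$. Now sum over the queries.
\end{proof}

\noindent\textbf{Security Guarantees.}
In the next three lemmas, $n$ is sufficiently large, $T=\lfloor2^{n/30}\rfloor$, and probabilities include the choice of $(O,B)$. The proofs are in Appendix~\ref{app:security}.

\begin{lemma}[\textbf{One-Wayness}]\label{lem:owp}
Fix $\pk\in\zo^{2n}$ and a family $\cA$ of at most $2^T$ algorithms, each $T$-bounded. Condition on $\pk\notin g(\zo^n)$. Except with probability $2^{1-T}$, every member of $\cA$ inverts $e(\pk,\cdot)$ on less than a $1/T$ fraction of the inputs.
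\end{lemma}

\begin{lemma}[\textbf{Trapdoor One-Wayness}]\label{lem:tdp}
A $T$-bounded algorithm succeeds in the second task of Theorem~\ref{thm:secure} with probability at most $2/T$.
\end{lemma}

For the third task, call an algorithm \emph{normal} if it obeys four rules. It never repeats a query to $B$. Before each query to $B$, it queries $h$ on every point of that query's list. Immediately after each answer of $B$, it evaluates all circuits of the query on that answer. Finally, it queries $h$ on both of its outputs. Any algorithm can be made normal while increasing the total length of its queries by only a constant factor and an additive $O(n)$.

\begin{lemma}[\textbf{Collision Resistance}]\label{lem:crh}
A normal $T$-bounded algorithm succeeds in the third task of Theorem~\ref{thm:secure} with probability at most $2/T$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:secure}]
For large $n$, a machine running in time $2^{n/40}$ is $T$-bounded once its coins are fixed, even after it is made normal. We have $\Pr[0^{2n}\in g(\zo^n)]\le2^{-n}$. By the three lemmas, the machine's success probability in each task, averaged over $(O,B)$, is at most $2/T$. By Markov's inequality, it exceeds $2^{-n/40}$ for at most a $4\cdot2^{-n/120}$ fraction of the pairs $(O,B)$. These bounds are summable and there are countably many machines, so the Borel--Cantelli lemma applies.

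For circuits, apply Lemma~\ref{lem:owp} to the family of all oracle circuits with at most $2^{n/40}$ wires, which has at most $2^T$ members for large $n$. The failure probabilities $2^{-n}+2^{1-T}$ are again summable.
\end{proof}

\section{Sampler-based Attacks}

We now break constructions that call $O$, using efficient adversaries that call $O$ and $B$. Each attack makes one query to $B$. We first treat one-bit outputs, where an exact calculation gives the threshold $m+1$, and then general keyed tests.

\subsection{Correlation Robust Functions}\label{sec:cr}

Algorithm~\ref{alg:cr} finds a shift that is consistent with all the observations.

\begin{theorem}\label{thm:exact}
Fix any oracle $O$, a circuit $H^O:\zo^m\to\zo$ with at most $q\ge1$ oracle gates, an integer $N\ge1$ and $\delta\in(0,1)$. On input~\eqref{eq:cr}, Algorithm~\ref{alg:cr} outputs $s'$ such that $H^O(s'\oplus t_j)=H^O(s\oplus t_j)$ for all $j$, with probability at least $1-\delta$ over the input, its coins and $B\sim\cB_O$.
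\end{theorem}

\begin{algorithm}[ht]
\caption{Shift recovery for a Boolean function}\label{alg:cr}
\begin{algorithmic}[1]
\Require Error parameter $\delta$, shifts $t_1,\ldots,t_N$, bits $z_1,\ldots,z_N$
\State Set $K\gets\lceil N^2q/\delta\rceil$ and $\Lambda\gets\lceil4N/\delta\rceil$
\State Evaluate $H^O$ on $K$ uniform inputs, and let $L$ be the set of points read
\State Let $C_j$ be the circuit that accepts $s'$ if and only if $H^O(s'\oplus t_j)=z_j$
\State Output $B(C_1,\ldots,C_N,L,\Lambda)$
\end{algorithmic}
\end{algorithm}

\begin{proof}
Call $s'$ \emph{clean} if no point outside $L$ is read by two of the computations $H^O(s'\oplus t_j)$. This property does not depend on the bits $z_j$. The strings $s\oplus t_j$ are independent and uniform, so by Lemma~\ref{lem:shared} the secret $s$ is clean except with probability $\delta/2$.

Fix $t_1,\ldots,t_N$ and $L$, which leaves $s$ uniform. For $z\in\zo^N$, let $D(s',z)$ be the number of $j$ with $H^O(s'\oplus t_j)\ne z_j$, and put
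\[
a(z):=\bigl|\{s'\text{ clean}:D(s',z)=0\}\bigr|,\qquad b(z):=\sum_{s':\,D(s',z)\ge1}\Lambda^{-D(s',z)}.
\]
On input $z$, the score of $s'$ is at most $N-D(s',z)$, and each candidate counted by $a(z)$ has score $N$. Hence, when $a(z)\ge1$, the sampler returns an inconsistent candidate with probability at most $b(z)/a(z)$.

The probability that $s$ is clean and produces $z$ is $2^{-m}a(z)$. The probability that $s$ is clean and the algorithm fails is therefore at most
\[
2^{-m}\sum_z b(z)=\sum_{i=1}^N\binom Ni\Lambda^{-i}=\Bigl(1+\frac1\Lambda\Bigr)^N-1\le e^{\delta/4}-1\le\frac\delta2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
Consider a construction $H$ with reduction $R$, and implement the primitives by $O$. The distinguisher runs Algorithm~\ref{alg:cr} with $N=m+1$ and $\delta=\kappa^{-3}$, and accepts if the output is consistent with all $N$ bits.

For fixed shifts, at most $2^m$ of the $2^{m+1}$ strings $z$ have a consistent candidate. Uniform inputs are thus accepted with probability at most $1/2$. By Theorem~\ref{thm:exact}, inputs of the form~\eqref{eq:cr} are rejected with probability at most $\kappa^{-3}$, on average over $(O,B)$ and the public parameters. By Markov's inequality, the rejection probability exceeds $1/\kappa$ for at most a $\kappa^{-2}$ fraction of the pairs $(O,B)$. By the Borel--Cantelli lemma, for almost every $(O,B)$ the distinguisher has advantage at least $1/2-1/\kappa$ for all large $\kappa$.

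Fix such a pair that also satisfies Theorem~\ref{thm:secure}. Given $O$ and this distinguisher, $R$ must break one of the primitives. But $R$ combined with the distinguisher is a polynomial-time machine with oracles $O$ and $B$, which contradicts Theorem~\ref{thm:secure}. If the only primitive is a one-way function or permutation, the last statement of that theorem gives the same contradiction for a non-uniform $R$.
\end{proof}

\subsection{General Related-Key Attacks}\label{sec:general}

For a general keyed test, Algorithm~\ref{alg:gen} finds a key that is nearly as accurate as the true one.

\begin{theorem}\label{thm:learn}
Fix any oracle $O$, a keyed test $(\Samp^O,\Ver^O)$ in which $\Ver^O$ is a circuit with at most $q\ge1$ oracle gates, a key $s\in\cK$ and $\delta\in(0,1)$. Given $N=\lceil8(m+\ln(8/\delta))/\delta^2\rceil$ related-key samples, Algorithm~\ref{alg:gen} outputs $s'$ with
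\[
\acc_s(s')\ge\acc_s(s)-\delta,
\]
with probability at least $1-\delta$ over the samples, its coins and $B\sim\cB_O$.
\end{theorem}

\begin{algorithm}[ht]
\caption{Key recovery from related-key samples}\label{alg:gen}
\begin{algorithmic}[1]
\Require Error parameter $\delta$, samples $(t_1,c_1),\ldots,(t_N,c_N)$
\State Set $K\gets\lceil N^2q/\delta\rceil$ and $L\gets\emptyset$
\For{$k=1,\ldots,K$}
\State Draw a uniform $u\in\cK$ and $c\gets\Samp^O(u)$
\State Add to $L$ the points read by $\Ver^O(u,c)$
\EndFor
\State Let $C_j$ be the circuit that accepts $s'$ if and only if $s'\in\cK$ and $\Ver^O(s'+t_j,c_j)=1$
\State $s'\gets B(C_1,\ldots,C_N,L,2)$
\State Output $s'$ if it lies in $\cK$, and any element of $\cK$ otherwise
\end{algorithmic}
\end{algorithm}

\begin{proof}
Write $\val$ for the score, and let $F(s')$ be the fraction of the circuits that accept $s'$. Then $\val(s')\le NF(s')$ for every $s'$. Give accuracy zero to strings outside $\cK$, so that the last step cannot lower the accuracy. We exclude three bad events.

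\smallskip
\noindent\textit{Shared points.}
The pairs $(s+t_j,c_j)$ are independent and have the same distribution as the pairs $(u,c)$ drawn by the algorithm. By Lemma~\ref{lem:shared}, $\val(s)=NF(s)$ except with probability $\delta/2$.

\smallskip
\noindent\textit{Concentration.}
By Lemma~\ref{lem:hoeff} and a union bound, $|F(s')-\acc_s(s')|\le\delta/4$ for all $s'$, except with probability $2^{m+1}e^{-N\delta^2/8}\le\delta/4$.

\smallskip
\noindent\textit{Sampling error.}
By~\eqref{eq:gibbs}, the sampled candidate has score below $\val(s)-\delta N/2$ with probability at most $2^m2^{-\delta N/2}\le\delta/4$.

\smallskip
\noindent Outside these events, the sampled candidate $s'$ satisfies
\[
\acc_s(s')\ge\frac{\val(s')}N-\frac\delta4\ge F(s)-\frac{3\delta}4\ge\acc_s(s)-\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rka}]
Run Algorithm~\ref{alg:gen} with $\delta=\kappa^{-3}$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $(O,B)$ and all large $\kappa$ it fails with probability at most $1/\kappa$. Averaging over the public parameters, the key and the attack, we get
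\[
\EE[\acc_s(s')]\ge\EE[\acc_s(s)]-2/\kappa.
\]

For an encryption scheme, let $\Samp(u)$ output a random bit and its encryption under $u$, and let $\Ver$ check the decryption. Correctness gives $\EE[\acc_s(s)]=1-o(1)$. Given an encryption of a random bit under $s+t$ for a fresh uniform $t$, the adversary decrypts it with $s'+t$, and is right with probability $1-o(1)$. This violates semantic security.

For a pseudorandom function or a block cipher, let $\Samp(u)$ output a random input and its image under the key $u$, and let $\Ver$ recompute the image. Here $\acc_s(s)=1$. The adversary uses $s'+t$ to predict the image of a random input under $s+t$, for a fresh uniform $t$, and is right with probability $1-o(1)$. The shift $t$ is new except with negligible probability, since a secure scheme has a superpolynomial key space. This violates pseudorandomness.

In each case the adversary runs in polynomial time with oracles $O$ and $B$, so a reduction would contradict Theorem~\ref{thm:secure} as before.
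\end{proof}

\section{Open Problems}

Our theorems show that the hash function in~\cite{IKNP03} has no fully black-box instantiation from one-way functions. They do not exclude OT extension protocols of a different design.
\begin{itemize}
\item Can OT be extended with only black-box use of a one-way function?
\end{itemize}
The circuits given to our sampler may call $O$ but not $B$, so we do not rule out all relativizing constructions.
\begin{itemize}
\item Is there an oracle relative to which one-way functions exist and correlation robust functions do not?
\end{itemize}
Finally, our attacks need each observation to be made under a fresh uniform key. This fails for circular-secure bit encryption, where every ciphertext uses the same key, and a separation there seems to require a different score.

\appendix

\section{Proofs from Section~\ref{sec:sampler}}\label{app:security}

\subsection{Proof of Lemma~\ref{lem:owp}: One-Wayness}

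We bound the probability of inverting many challenges at once. This is a standard way to obtain a bound strong enough for a union over circuits (see, e.g.,~\cite{CGLQ20}).

Write $f=e(\pk,\cdot)$. Since $\pk$ is not in the image of $g$, no value of $d$ depends on $f$. Fix all of $O$ other than $f$, which remains a uniform permutation. Fix $A\in\cA$, and let $k=2T$ and $r=4T$.

Independently of $(O,B)$, draw a uniform $k\times r$ array $(x_{i,l})$ of distinct points of $\zo^n$, and put $y_i=f(x_{i,1})$. Let $E$ be the event that $A^{O,B}(y_i)=x_{i,1}$ for every $i$. For each $i$ and each $l\ge2$ in turn, overwrite $f(x_{i,l})$ with $y_i$ and update the sampler. Call the final pair $(O^*,B^*)$.

\smallskip
\noindent\textit{The changes are rarely noticed.}
Condition on $O$, $B$ and $x_{1,1},\ldots,x_{k,1}$, which together determine $E$. The $k$ runs of $A$ form a single $kT$-bounded algorithm. Given all earlier steps, each overwritten point is uniform among at least $2^n-kr\ge2^{n-1}$ points. Applying Lemma~\ref{lem:reprog} at each step, the probability that any of the runs changes is at most
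\[
kr\cdot2(kT)^2\cdot2^{1-n}=128\,T^6\,2^{-n}\le\tfrac12 .
\]
Therefore
\begin{equation}\label{eq:half}
\Pr\bigl[A^{O^*,B^*}(y_i)=x_{i,1}\text{ for every }i\bigr]\ge\tfrac12\Pr[E].
\end{equation}

\noindent\textit{The original preimages are hidden.}
Condition on $O^*$ and $y_1,\ldots,y_k$. In $O^*$, each $y_i$ has a set $X_i$ of exactly $r$ preimages. Every choice of $(x_{1,1},\ldots,x_{k,1})\in X_1\times\cdots\times X_k$ is consistent with the same number of arrays and permutations $f$. Indeed, the other points of each $X_i$ can be listed in any order, and the $k(r-1)$ missing values can be assigned to the overwritten points by any bijection. So this tuple is uniform in the product. Given $O$ and the array, $B^*$ has distribution $\cB_{O^*}$, so it carries no further information about the tuple. The left side of~\eqref{eq:half} is thus at most $r^{-k}$, and $\Pr[E]\le2r^{-k}$.

\smallskip
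Let $\beta$ be the probability over $(O,B)$ that $A$ inverts at least a $1/T$ fraction of the inputs. For such a pair, $E$ has probability at least $(1/T-k2^{-n})^k\ge(2T)^{-k}$. Hence $\beta\le2(2T/r)^k=2^{1-2T}$. A union bound over $\cA$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:tdp}: Trapdoor One-Wayness}

Draw $(O,B)$, and independently draw uniform $\pk\in\zo^{2n}$ and $x,\sk\in\zo^n$. Obtain $O'$ from $O$ by setting $g(\sk):=\pk$ and $d(\sk,\cdot):=e(\pk,\cdot)^{-1}$. This changes only the row of $\sk$. Let $B'$ be the update of $B$.

We have replaced one value of $g$ by an independent uniform value and adjusted $d$ accordingly. So $(O',B')$ has the original distribution and is independent of $(\sk,x)$. Running the algorithm on $(\pk,e(\pk,x))$ with oracles $(O',B')$ is therefore exactly the experiment in the lemma.

Given $O$, $B$, $\pk$ and $x$, the point $\sk$ is uniform. By Lemma~\ref{lem:reprog}, replacing $(O',B')$ by $(O,B)$ changes the run with probability at most $2T^22^{-n}$. In $O$, the key $\pk$ lies in the image of $g$ with probability at most $2^{-n}$. If it does not, Lemma~\ref{lem:owp} applies to the single algorithm obtained by fixing $\pk$. The success probability is thus at most
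\[
2T^22^{-n}+2^{-n}+2^{1-T}+1/T,
\]
which is at most $2/T$ for large $n$. \qed

\subsection{Proof of Lemma~\ref{lem:crh}: Collision Resistance}

A collision finder chooses its own points, so Lemma~\ref{lem:reprog} does not suffice here. We instead track how much each point has influenced the run, and show that its hash value is unpredictable until that influence becomes noticeable.

\medskip
\noindent\textbf{Exposure.}
A \emph{history} $\sigma$ is a sequence of answers after which the algorithm asks another query. A history with $i-1$ answers determines the first $i$ queries. Let $\Pr_O[\sigma]$ be the probability, over $B\sim\cB_O$, that the run begins with the answers $\sigma$.

For a query to $O$, let the \emph{exposure} of a point $x$ be $1$ if the query reads $x$, and $0$ otherwise. For a query $w$ to $B$, let it be $\mu^O_w(x)$. Let $c^O_\sigma(x)$ be the total exposure of $x$ over the $i$ queries determined by $\sigma$. By~\eqref{eq:mass}, and because a run has at most $T$ queries,
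\begin{equation}\label{eq:total}
\sum_x c^O_\sigma(x)\le T,\qquad \sum_\sigma\Pr\nolimits_O[\sigma]\le T.
\end{equation}
A point \emph{becomes exposed} at the first query that brings its total exposure to at least $1/T$.

\begin{lemma}[\textbf{Resampling a Hash Value}]\label{lem:resample}
Suppose that a run with oracle $O$ outputs two distinct points. They can be named $x,x'$ so that some history $\sigma$ of this run has the following property. For every $O'$ that differs from $O$ at most in the value $h(x')$,
\begin{equation}\label{eq:likelihood}
\Pr\nolimits_{O}[\sigma]\le3T^2\Pr\nolimits_{O'}[\sigma]
\end{equation}
and
\begin{equation}\label{eq:heavy}
\min\bigl\{c^{O'}_\sigma(x),\,c^{O'}_\sigma(x')\bigr\}\ge\frac1{2T^3}.
\end{equation}
\end{lemma}

\begin{proof}
The algorithm is normal, so both output points become exposed.

\smallskip
\noindent\textit{Naming the points.}
For a query $w$ to $B$ and a candidate $s$, say that one of the two points \emph{leads} if it is in $L$, or if some $C_j^O(s)$ reads it without having read the other point earlier. If either point is in $Q^O_w(s)$, then at least one of them leads. Define the \emph{leading exposure} of a point in the query $w$ as the probability under $P^O_w$ that it leads. For a query to $O$, define it to be the ordinary exposure. In every query, the two leading exposures add up to at least the exposure of either point.

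Consider the first query at which one of the two points becomes exposed. Up to and including this query, one of them has total leading exposure at least $1/(2T)$. Call that point $x$ and the other $x'$. Let $x'$ become exposed at query $i$, which comes no earlier, and let $\sigma$ consist of the first $i-1$ answers.

\smallskip
\noindent\textit{The likelihood.}
No query to $O$ before query $i$ reads $x'$, so these queries have the same answers under $O'$. By normality, $x'$ is then in the list of none of the queries to $B$ among the first $i$ queries. Lemma~\ref{lem:sens}(b) applies to all of those.

At most one answer $s=B(w)$ in $\sigma$ has $x'\in Q^O_w(s)$, because after such an answer the algorithm reads $x'$ through $O$ before it queries $B$ again. By Lemma~\ref{lem:sens}(b), the probability of that answer drops by a factor of at most $T^2$ under $O'$. For the remaining answers of $B$ we use Lemma~\ref{lem:sens}(c). The total exposure of $x'$ before query $i$ is less than $1/T$, and $\Lambda\le T$ in every query, so together they lose a factor of at most $\exp(1)<3$. The answers to distinct queries are independent, and~\eqref{eq:likelihood} follows.

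\smallskip
\noindent\textit{The exposures.}
Exposures from queries to $O$ depend only on $\sigma$. In a query to $B$, neither the event that $x'\in Q^O_w(s)$ nor the event that $x$ leads depends on the row of $x'$. By Lemma~\ref{lem:sens}(b), their probabilities drop by a factor of at most $T^2$ under $O'$. Whenever $x$ leads, it lies in $Q^{O'}_w(s)$. Hence $c^{O'}_\sigma(x')\ge1/T^3$ and $c^{O'}_\sigma(x)\ge1/(2T^3)$.
\end{proof}

\noindent\textbf{Counting Collisions.}
For distinct $x,x'\in\zo^n$, let $I(O,\sigma,x,x')$ indicate that $h(x)=h(x')$ in $O$ and that \eqref{eq:likelihood} and~\eqref{eq:heavy} hold for every $O'$ differing from $O$ at most in $h(x')$. Let $J(O,\sigma,x,x')$ indicate that both $c^O_\sigma(x)$ and $c^O_\sigma(x')$ are at least $1/(2T^3)$. By Lemma~\ref{lem:resample}, the success probability is at most
\begin{equation}\label{eq:union}
\sum_{\sigma,x,x'}\EE_O\bigl[\Pr\nolimits_O[\sigma]\,I(O,\sigma,x,x')\bigr].
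\end{equation}

Fix $\sigma$, $x$, $x'$ and all of $O$ except $h(x')$. Write $O_v$ for the oracle with $h(x')=v$, where $v$ is uniform among at least $2^{n/2}$ values. Only $v^*=h(x)$ can give $I=1$. If it does, then for every $v$ we have $J(O_v,\sigma,x,x')=1$ and $\Pr_{O_{v^*}}[\sigma]\le3T^2\Pr_{O_v}[\sigma]$. In either case,
\[
\EE_v\bigl[\Pr\nolimits_{O_v}[\sigma]\,I(O_v,\sigma,x,x')\bigr]\le3T^2\,2^{-n/2}\;\EE_v\bigl[\Pr\nolimits_{O_v}[\sigma]\,J(O_v,\sigma,x,x')\bigr].
\]
By the first bound in~\eqref{eq:total}, for each $O$ and $\sigma$ at most $(2T^4)^2$ pairs $(x,x')$ have $J=1$. By the second, \eqref{eq:union} is at most
\[
3T^2\,2^{-n/2}\cdot4T^8\cdot T=12\,T^{11}\,2^{-n/2},
\]
which is at most $2/T$ for large $n$. \qed

\section{Correlation Robustness Below the Threshold}\label{app:ip}

We include this standard calculation for completeness. Let $m$ be even, and let $H(u)$ be the inner product modulo $2$ of the two halves of $u$. Then $H(s\oplus t)=H(s)\oplus H(t)\oplus\langle s,\tilde t\rangle$, where $\tilde t$ is $t$ with its halves exchanged. For a nonempty $J\subseteq\{1,\ldots,N\}$, put
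\[
\beta_J:=\EE_s\Bigl[(-1)^{\sum_{j\in J}H(s\oplus t_j)}\Bigr].
\]
If $|J|$ is odd, the exponent is $H(s)$ plus an affine function of $s$ modulo $2$, so $|\beta_J|=2^{-m/2}$. If $|J|$ is even, the exponent is affine. In that case $\beta_J=0$ unless $\bigoplus_{j\in J}t_j=0$, which has probability $2^{-m}$. In both cases $\EE_t[\beta_J^2]=2^{-m}$. By Parseval's identity and the Cauchy--Schwarz inequality, the statistical distance of~\eqref{eq:cr} from uniform is at most
\[
\frac12\,\EE_t\Bigl[\Bigl(\sum_{J\ne\emptyset}\beta_J^2\Bigr)^{1/2}\Bigr]\le2^{(N-m)/2}.
\]

\end{document}
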